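\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title[A barrier proof of the growth gap]{A barrier proof of the growth gap\\
for anisotropic minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y.~Yang recently proved that the gradient of a nonaffine entire anisotropic
minimal graph grows at least like $R^\alpha$, where $\alpha>0$ depends only on
the dimension and the integrand. We give a short proof. Apart from the classical
compactness and $\varepsilon$-regularity theorems for minimizers, it uses only
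Hopf's barrier, once at a maximum point and once in the divergence theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. Let $\Phi:\R^{n+1}\setminus\{0\}\to(0,\infty)$ be smooth and
positively one-homogeneous, not necessarily even, and suppose that for some
$0<\lambda\le\Lambda$,
\[
\lambda|\xi|^2\le D^2\Phi(\nu)[\xi,\xi]\le\Lambda|\xi|^2
\qquad(|\nu|=1,\ \xi\perp\nu).
\]
An \emph{entire $\Phi$-minimal graph} is the graph $\Sigma\subset\R^{n+1}$ of a
smooth solution $u:\R^n\to\R$ of
\begin{equation}\label{eq}
\Div D\varphi(Du)=0,\qquad \varphi(p)=\Phi(-p,1).
\end{equation}

\begin{theorem}[Yang \cite{Y}]\label{main}
There is $\alpha=\alpha(n,\Phi)>0$ such that every nonaffine smooth entire
solution of \eqref{eq} satisfies
\[
\sup_{B_R^n}|Du|\ge cR^\alpha\qquad\text{for all }R\ge R_0,
\]
with $c>0$ and $R_0<\infty$ depending on $u$. In particular, an entire solution
with $\sup_{B_R^n}|Du|=o(R^\alpha)$ is affine.
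\end{theorem}

\subsection*{Previous results}
All entire solutions are affine if $n=2$ (Jenkins \cite{J}) or $n=3$ (Simon
\cite{S}). For $n\ge4$ this fails for suitable $\Phi$ (Mooney and Yang
\cite{MY2}). For the area integrand, Ecker and Huisken \cite{EH} showed that
$|Du|=o(|x|)$ implies flatness in every dimension, and Du and Yang \cite{DY}
obtained a growth gap for integrands $C^3$-close to area. A gap for general
$\Phi$ was conjectured by Mooney and Yang \cite[Conjecture~3.3]{MY1} and proved
in \cite{Y}. I know of no other proof.

Besides compactness and $\varepsilon$-regularity, the proof in \cite{Y} uses:
\begin{enumerate}
\item the isoperimetric inequality for currents, a Sobolev inequality on
$\Sigma$, Moser iteration and the weak Harnack inequality, to find a flat piece
in a limit of rescaled graphs;
\item the Schoen--Simon--Almgren bound on the size of the singular set, to
extend that piece to a hyperplane;
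\item a decomposition of minimizing currents and the wall rigidity theorem of
\cite{Y2}, which rests on a contact principle from \cite{DPM} and a second
blow-down, to show that the limit is a halfspace;
\item the Harnack inequality for a quotient of Jacobi fields, the
De~Giorgi--Nash Liouville theorem, and Jenkins' theorem for $n=2$, to conclude.
\end{enumerate}

\subsection*{What is new}
We prove Theorem~\ref{main} in full without any of the tools in this list, by
one argument for all $n$. The argument gives a curvature estimate that implies
the theorem at once. Let $\nu$ be the upward unit normal of $\Sigma$ and
$A=d\nu$ its shape operator. For $O\in\Sigma$ put
\[
v=\frac1{\nu\cdot e_{n+1}}=\sqrt{1+|Du|^2},\qquad
V_O(R)=\max_{\Sigma\cap\overline B_R(O)}v,
\]
where $B_R(O)$ is a ball of $\R^{n+1}$.

\begin{theorem}\label{curv}
There is $\alpha=\alpha(n,\Phi)>0$ such that, for every entire $\Phi$-minimal
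graph $\Sigma$,
\[
\bigl(R\,|A(O)|\bigr)^\alpha\le 2\,\frac{V_O(R)}{v(O)}
\qquad(O\in\Sigma,\ R>0).
\]
\end{theorem}

From \cite{Y} we keep the plan of rescaling where $V_O$ is almost constant and
showing that the limit is flat. As there, compactness makes $\alpha$
ineffective. The main new point is to apply the maximum principle to
\[
\log v-\tfrac14|\nu-N|^2
\]
on the smooth graphs, before taking the limit. Here $N$ is the limiting normal
at points where $v$ is almost maximal. This function is a subsolution, and it
can be near its maximum only where $\nu$ is near $N$. A single barrier therefore
spreads its near-maxima along the whole hyperplane $N^\perp$, whatever
singularities the limit may have. This step is in the spirit of Bony's
propagation of maxima \cite{B}. The same barrier then shows that no other part of
the limit touches the hyperplane at the origin. That step is a variant of the
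comparison arguments in \cite{SW} and \cite[Lemma~2.13]{DPM}, and we prove it
directly by one integration by parts.

\section{Standard facts}

\subsection*{Two differential inequalities}
By homogeneity $D^2\Phi(\nu)\nu=0$, so $P=D^2\Phi(\nu)$ acts on $T\Sigma$.
Equation \eqref{eq} says that $\tr(PA)=0$. Put
\[
L=\Div_\Sigma(P\nabla_\Sigma\,\cdot\,),\qquad Q=\tr(PA^2)\ge\lambda|A|^2.
\]
For every constant vector $e$ we have the Jacobi equation
$L(\nu\cdot e)=-Q\,\nu\cdot e$. Indeed, $PA$ is the differential of the map
$D\Phi(\nu)$, so it satisfies the Codazzi equation. If $e^\top$ is the
tangential part of $e$, then
\[
L(\nu\cdot e)=\Div_\Sigma(PAe^\top)
=e^\top\cdot\nabla_\Sigma\tr(PA)-(\nu\cdot e)\tr(PA^2)=-Q\,\nu\cdot e.
\]
Taking $e=e_{n+1}$ gives
$L\log v=Q+P\nabla_\Sigma\log v\cdot\nabla_\Sigma\log v\ge Q$. For a unit vector
$N$ we have $\frac14|\nu-N|^2=\frac12(1-\nu\cdot N)$, and so
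\begin{equation}\label{sub}
L\bigl(\log v-\tfrac14|\nu-N|^2\bigr)\ge Q-\tfrac12Q\,\nu\cdot N
\ge\tfrac\lambda2|A|^2.
\end{equation}
If $\psi$ is smooth on $\R^{n+1}$, then $P\nabla_\Sigma\psi=D^2\Phi(\nu)D\psi$.
The product rule gives
\begin{equation}\label{amb}
L\psi\ge\tr\bigl(D^2\Phi(\nu)D^2\psi\bigr)-C(n,\Phi)\,|A|\,|D\psi|.
\end{equation}

\subsection*{Calibration}
Convexity and homogeneity of $\Phi$ give, for nonzero $\xi,\xi'$,
\begin{equation}\label{cal}
D\Phi(\xi')\cdot\xi\le\Phi(\xi)=D\Phi(\xi)\cdot\xi.
\end{equation}
By \eqref{eq}, the vector field $Z(x,x_{n+1})=D\Phi(-Du(x),1)$ is
divergence-free in $\R^{n+1}$. It equals $D\Phi(\nu)$ on $\Sigma$, so by
\eqref{cal} it calibrates $\Sigma$. Thus $\Sigma$, as the oriented boundary of
the subgraph $\{x_{n+1}<u(x)\}$, minimizes $\int\Phi(\nu)\,d\Hn$ under compactly
supported perturbations.

\subsection*{Compactness and regularity}
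We identify subgraphs and their limits up to Lebesgue null sets. For such a set
$E$, let $\partial E$ be the support of its perimeter measure. A point of
$\partial E$ is \emph{regular} if, near that point, $E$ is the region on one side
of a $C^1$ hypersurface. The outer unit normal there is denoted by $\nu_E$. The
following classical statement about minimizers is the only result we quote. It
is also used in \cite[Section~2]{Y}.

\begin{theoremA}[\cite{Alm,SSA,DPM}]
Let $\Sigma_j$ be entire $\Phi$-minimal graphs through $0$, with subgraphs
$E_j$. After passing to a subsequence, $E_j$ converges in $L^1_{\rm loc}$ to a
set $E$ of locally finite perimeter with the following properties.
\begin{itemize}
\item[(a)] $\Hn$-almost every point of $\partial E$ is regular.
\item[(b)] If $X_j\in\Sigma_j$ and $X_j\to X$ along a subsequence, then
$X\in\partial E$.
\item[(c)] If the point $X$ in {\rm(b)} is regular, then along that subsequence
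$\nu_j(X_j)\to\nu_E(X)$ and $|A_j(X_j)|$ is bounded.
\end{itemize}
\end{theoremA}

For the density estimates, the convergence and (b), see \cite[Lemma~2.8 and
Theorem~2.9]{DPM}. Parts (a) and (c) are the usual consequences of the
$\varepsilon$-regularity theorem \cite[Part~I, Theorem~1.2]{SSA}. That theorem
gives $\varepsilon_0,\theta,C>0$, depending on $n$ and $\Phi$, such that if a
minimizing boundary contains $X$ and lies, in $B_r(X)$, within $\varepsilon_0r$
of a hyperplane through $X$, then in $B_{\theta r}(X)$ it is a connected $C^2$
hypersurface whose normal is $(C/r)$-Lipschitz. By the density estimates it
applies to $\Sigma_j$, for large $j$ and a fixed $r$, near any point of the
reduced boundary of $E$, and these points have full $\Hn$ measure in
$\partial E$. None of these results requires $\Phi$ to be even.

\section{The proof}

\begin{proposition}\label{step}
There is an integer $k=k(n,\Phi)\ge2$ such that, for every entire $\Phi$-minimal
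graph $\Sigma$ and every $O\in\Sigma$,
\[
V_O(k^2R)\ge\Bigl(1+\frac1k\Bigr)V_O(R)\qquad\text{whenever }R\,|A(O)|\ge1.
\]
\end{proposition}

\begin{proof}
Suppose that for each $j\ge2$ the statement with $k=j$ fails for some graph,
point $O_j$ and radius $R_j$. Translate $O_j$ to $0$ and dilate by $1/(jR_j)$.
This preserves \eqref{eq} and the values of $v$. We obtain entire $\Phi$-minimal
graphs $\Sigma_j\ni0$, of functions $u_j$, such that
\begin{equation}\label{contra}
V_j(j)<\Bigl(1+\frac1j\Bigr)V_j(1/j),\qquad |A_j(0)|\ge j,
\end{equation}
where $V_j(r)$ is the maximum of $v_j$ on $\Sigma_j\cap\overline B_r(0)$. Let $E$
be the limit given by Theorem~A. We shall show that $0$ is a regular point of
$\partial E$. By (c), this contradicts $|A_j(0)|\ge j$.

Choose $Y_j\in\Sigma_j\cap\overline B_{1/j}(0)$ with $v_j(Y_j)=V_j(1/j)$. Passing
to a subsequence, assume that $\nu_j(Y_j)\to N$. Put $\Pi=N^\perp$, and write
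points of $\R^{n+1}$ as $y+tN$ with $y\in\Pi$ and $t\in\R$.

\smallskip\noindent\emph{The barrier.}
Given $p\in\Pi$ and $\rho\in(0,1)$, let $K=n\Lambda/(\lambda\rho^2)$ and define
the following function on $\R^{n+1}$, independent of $t$:
\[
b=e^{-K|y-p|^2}-\tfrac12e^{-K|p|^2}.
\]
Then $b(0)>0$, $b<1$, and $\Pi\cap\{b\ge0\}$ is compact. For either sign,
\begin{equation}\label{hopf}
\tr\bigl(D^2\Phi(\pm N)D^2b\bigr)
\ge\bigl(4K^2\lambda|y-p|^2-2Kn\Lambda\bigr)e^{-K|y-p|^2}>0
\quad\text{if }|y-p|\ge\rho.
\end{equation}

\smallskip\noindent\emph{Step 1: $\partial E$ contains $\Pi$.}
On $\Sigma_j$ define
\[
z_j=\log\frac{v_j}{V_j(j)}-\frac14|\nu_j-N|^2 .
\]
Then $z_j\le-\frac14|\nu_j-N|^2$ on $\Sigma_j\cap B_j(0)$, and $z_j(Y_j)\to0$ by
\eqref{contra}. Choose $s_j>0$ with $s_j\to0$ and $z_j(Y_j)/s_j\to0$.

Fix any $p\in\Pi$ and $\rho\in(0,1)$, and put $\psi=b-t^2/\rho^2$. The set
$G=\{\psi\ge0\}$ is a compact neighborhood of $0$ on which $|t|<\rho$. For large
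$j$ we have $Y_j\in G\subset B_j(0)$. Let $X_j$ maximize $z_j+s_j\psi$ on
$\Sigma_j\cap G$. Along a subsequence, $X_j\to X\in G$. Comparing with $Y_j$
gives
\[
\psi(X_j)-\frac{|\nu_j(X_j)-N|^2}{4s_j}
\ge\psi(X_j)+\frac{z_j(X_j)}{s_j}
\ge\psi(Y_j)+\frac{z_j(Y_j)}{s_j}\longrightarrow\psi(0)>0 .
\]
Hence $\nu_j(X_j)\to N$ and $\psi(X)>0$. In particular, $X_j$ is an interior
maximum point for large $j$. There, by \eqref{sub} and \eqref{amb},
\begin{align*}
0\ge L_j(z_j+s_j\psi)
&\ge\tfrac\lambda2|A_j|^2-Cs_j|A_j|+s_j\tr\bigl(D^2\Phi(\nu_j)D^2\psi\bigr)\\
&\ge-\frac{C^2s_j^2}{2\lambda}+s_j\tr\bigl(D^2\Phi(\nu_j)D^2\psi\bigr),
\end{align*}
with $C$ independent of $j$. Divide by $s_j$ and let $j\to\infty$. Since
$D^2\Phi(N)N=0$, the term $t^2/\rho^2$ contributes nothing, and we get
$\tr(D^2\Phi(N)D^2b(X))\le0$. By \eqref{hopf}, $|y-p|<\rho$ at $X$. As also
$|t|<\rho$ there, $X\in B_{2\rho}(p)$.

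Since $\rho$ is arbitrary, a diagonal choice gives, for each $p\in\Pi$, a
subsequence and points $X_j\in\Sigma_j$ with $X_j\to p$ and $\nu_j(X_j)\to N$.
By (b), $\Pi\subset\partial E$. By (a), almost every $p\in\Pi$ is regular. Near
such a point, $\partial E$ is a $C^1$ hypersurface containing $\Pi$, so it
coincides with $\Pi$. Moreover $\nu_E(p)=N$ by (c). Therefore
\begin{equation}\label{ae}
E=\{t<0\}\ \text{ in an open set $U\subset\R^{n+1}$ with }\Hn(\Pi\setminus U)=0.
\end{equation}

\smallskip\noindent\emph{Step 2: $E=\{t<0\}$ near $0$.}
Now choose $p\in\Pi$ and $\rho\in(0,1)$ with $B_{2\rho}(p)\subset U$, and let $b$
be the corresponding barrier. For $\varepsilon\in(0,\rho)$ put
\[
h=\varepsilon b-t,\qquad W=D\Phi(Dh),\qquad\Omega=\{0<t<\varepsilon b\}.
\]
The field $W$ is smooth because $Dh=\varepsilon Db-N$ never vanishes. The set
$\Omega$ is bounded, and $0<h<1$ in $\Omega$. By \eqref{hopf} and compactness of
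$\Pi\cap\{b\ge0\}$, we can fix $\varepsilon$ so small that
\[
\Div W=\varepsilon\tr\bigl(D^2\Phi(\varepsilon Db-N)D^2b\bigr)>0
\qquad\text{in }\Omega\cap\{|y-p|\ge\rho\}.
\]
The rest of $\Omega$ lies in $B_{2\rho}(p)\cap\{t>0\}$, which meets $E$ in a null
set. Thus
\begin{equation}\label{pos}
h\Div W>0\quad\text{almost everywhere in }E\cap\Omega.
\end{equation}

For $\tau>0$ let $\eta=\min\{t_+/\tau,1\}$ and $\zeta=\eta h_+$. The function
$\zeta$ is nonnegative and Lipschitz, and it vanishes outside $\Omega$. Let $Z_j$
be the calibration of $\Sigma_j$. The divergence theorem on the smooth domain
$E_j$, together with \eqref{cal}, gives
\[
\int_{E_j\cap\Omega}\bigl[\zeta\Div W+D\zeta\cdot(W-Z_j)\bigr]
=\int_{\Sigma_j}\zeta\,\bigl(W\cdot\nu_j-\Phi(\nu_j)\bigr)\,d\Hn\le0 .
\]
In $\Omega$ we have $D\zeta=\eta Dh+hD\eta$. By \eqref{cal} again,
$Dh\cdot(W-Z_j)=\Phi(Dh)-Z_j\cdot Dh\ge0$. Also
$|W-Z_j|\le M:=2\sup|D\Phi|$. Hence
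\[
\int_{E_j\cap\Omega}\eta\,h\Div W\le\frac M\tau\,
\bigl|E_j\cap\Omega\cap\{t<\tau\}\bigr| .
\]
Let $j\to\infty$. Since $E\cap U\cap\{t>0\}$ is null, Fubini's theorem yields
\[
\int_{E\cap\Omega}\eta\,h\Div W\le
M\int_{\Pi\cap\{b>0\}}
\frac{|\{t\in(0,\tau):y+tN\notin U\}|}{\tau}\,d\Hn(y).
\]
The integrand on the right is at most $1$. For each $y\in\Pi\cap U$ it vanishes
when $\tau$ is small, because $U$ is open. By \eqref{ae} and dominated
convergence, letting $\tau\to0$ gives $\int_{E\cap\Omega}h\Div W\le0$. By
\eqref{pos}, $E\cap\Omega$ is null. Since $b(0)>0$, the set $\Omega$ contains
$B_r(0)\cap\{t>0\}$ for some $r>0$. Hence $E\subset\{t<0\}$ near $0$.

This argument used only \eqref{ae} and the fact that $E$ is an $L^1_{\rm loc}$
limit of subgraphs of solutions. The functions $-u_j(-x)$ also solve \eqref{eq},
with the same $\Phi$, since their gradients are $Du_j(-x)$. Their subgraphs
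converge to $\widetilde E=-(\R^{n+1}\setminus E)$, which satisfies \eqref{ae}
with $-U$ in place of $U$. So $\widetilde E\subset\{t<0\}$ near $0$, which means
that $E\supset\{t<0\}$ near $0$.

Thus $E=\{t<0\}$ near $0$, and $0$ is a regular point. This is the desired
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curv}]
Define $\alpha>0$ by $k^{2\alpha}=1+1/k$, and let $a=|A(O)|$. If $Ra<1$, the
estimate holds because $V_O(R)\ge v(O)$. Otherwise choose the integer $m\ge0$
with $k^{2m}\le Ra<k^{2m+2}$. Applying Proposition~\ref{step} $m$ times,
starting at radius $1/a$, gives
\[
V_O(R)\ge V_O(k^{2m}/a)\ge k^{2m\alpha}\,v(O)
\ge\frac{(Ra)^\alpha}{1+1/k}\,v(O)\ge\tfrac12(Ra)^\alpha v(O).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $u$ is not affine, there is a point $O=(x_0,u(x_0))$ with $A(O)\ne0$. For
$R>2|x_0|$, the ball $\overline B_{R/2}(O)$ projects into $B_R^n$. Since
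$1\le v\le1+|Du|$, Theorem~\ref{curv} gives
\[
1+\sup_{B_R^n}|Du|\ge V_O(R/2)\ge\tfrac12\bigl(|A(O)|/2\bigr)^\alpha R^\alpha .
\]
The theorem follows with $c=\frac14(|A(O)|/2)^\alpha$ and $R_0$ sufficiently
large.
\end{proof}

\end{document}
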